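\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathcal F}
\newcommand\PP{\mathcal P}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that Thompson's group $F$ is not almost convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cleary and Taback that Thompson's
group $F$ is not almost convex with respect to its two standard generators.
The proof follows two points of the real line under the letters of a word,
and counts positive letters. It uses no tree or forest diagrams, normal forms
or length formula. It also gives the sharp bound of Belk and Bux: for each
$n\geq 2$, the ball of radius $2n$ contains two elements at distance $2$ which
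cannot be joined within the ball in fewer than $4n$ steps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a group with a finite generating set, let $d$ be the word metric,
and let $B(n)$ be the ball of radius $n$ about the identity in the Cayley
graph. Following Cannon \cite{cannon}, we say that $G$ satisfies $AC(k)$ if
there is a constant $N$, independent of $n$, such that any $y,z\in B(n)$ with
$d(y,z)\leq k$ are joined in $B(n)$ by a path of length at most $N$. The group
is \emph{almost convex} for this generating set if it satisfies $AC(2)$.
Hyperbolic groups have this property \cite{cannon}, while cocompact lattices
in $Sol$ \cite{cfgt} and the groups $BS(1,q)$ with $q\geq 2$ \cite{ms} do not.

Cleary and Taback \cite{ct} proved that Thompson's group $F$ is not almost
convex for its standard generators, using Fordham's formula for word length
\cite{fordham}. Belk and Bux \cite{bbux} then showed that in some cases no
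path within the ball is shorter than the path through the identity. Their
proof rests on the length formula for forest diagrams due to Belk and Brown
\cite{bbrown}. Horak, Stein and Taback \cite{hst1,hst2} extended both results
to other generating sets. The shortest earlier argument known to us is the one
in \cite{hst2}. It bounds word length from below by counting carets in reduced
tree pair diagrams, and so it has to determine which carets cancel, both along
a path and in a product.

The group $F$ has two standard presentations (see \cite{cfp}), the infinite one
$$
\PP=\langle x_0,x_1,x_2,\ldots \mid x_i^{-1}x_jx_i=x_{j+1}\text{ for } i<j\rangle
$$
and the finite one
$$
\F=\langle x_0,x_1\mid [x_0x_1^{-1},x_0^{-1}x_1x_0],\
[x_0x_1^{-1},x_0^{-2}x_1x_0^{2}]\rangle .
$$
They are related by $x_j=x_0^{1-j}x_1x_0^{j-1}$ for $j\geq 1$. Nothing else
about $F$ is assumed below.

\begin{theorem}[Cleary and Taback; Belk and Bux]
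\label{thm:main}
With respect to $\{x_0,x_1\}$, the group $F$ fails $AC(2)$. More precisely,
for every $n\geq 2$ there are $u,v\in B(2n)$ with $d(u,v)=2$ such that every
path from $u$ to $v$ in $B(2n)$ has length at least $4n$.
\end{theorem}

\begin{corollary}[Cleary and Taback]
\label{cor:ack}
With respect to $\{x_0,x_1\}$, the group $F$ fails $AC(k)$ for every $k\geq 2$.
\end{corollary}

These statements are known, and our contribution is the proof. Its outline
comes from \cite{bbux} and \cite{hst2}: one builds $u$ and $v$ from two
commuting elements, and shows that a path between them in the ball contains a
vertex far from its ends. Savchuk \cite{savchuk} described the Schreier graph
of $F$ on the dyadic rationals and noted that it gives lower bounds for word
length; Lemma~\ref{lem:length} is a bound of this kind, sharpened by an
exponent sum. Exponent sums are also a standard tool in the study of convexity
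for Baumslag--Solitar groups \cite{eh}. What appears to be new is that the
exponent sum alone locates the required vertex, and that the image of a single
point then gives all the length estimates.

\section{Background on $F$}
\label{sec:background}

We write $|g|$ for word length with respect to $\{x_0,x_1\}$. Edges of the
Cayley graph correspond to right multiplication, so $d(g,h)=|g^{-1}h|$. The
letters $x_0,x_1$ are \emph{positive} and their inverses are \emph{negative}.
The \emph{exponent sum} is the homomorphism $\sigma\colon F\to\Z$ with
$\sigma(x_0)=\sigma(x_1)=1$.

\subsection{Action of the generators on the line}

We use the familiar action of $F$ on $\R$ (see \cite[\S 3.1]{bbrown}), written
on the right so that words act from left to right. It is given by
$t\cdot x_0=t+1$ and
$$
t\cdot x_1=\begin{cases} t & t\leq 0,\\ 2t & 0\leq t\leq 1,\\ t+1 & t\geq 1,\end{cases}
\qquad\text{so that}\qquad
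t\cdot x_1^{-1}=\begin{cases} t & t\leq 0,\\ t/2 & 0\leq t\leq 2,\\ t-1 & t\geq 2.\end{cases}
$$
The relators of $\F$ act trivially, since $x_0x_1^{-1}$ fixes $[1,\infty)$
pointwise while $x_0^{-1}x_1x_0$ and $x_0^{-2}x_1x_0^2$ fix $(-\infty,1]$
pointwise. We read three facts off the formulas.

\begin{enumerate}
\item[(a)] A positive letter increases a number by at most $1$, and a negative
letter never increases it.
\item[(b)] A positive letter adds $1$ to each $t\geq 1$, and a negative letter
subtracts $1$ from each $t\geq 2$.
\item[(c)] The only steps between an integer and a non-integer are
$\frac12\cdot x_1=1$ and $1\cdot x_1^{-1}=\frac12$.
\end{enumerate}

For (c), note that $x_0$ maps $\Z$ onto $\Z$ and that $x_1$ maps $\Z$ onto
$\Z\setminus\{1\}$.

\subsection{A lower bound for word length}

\begin{lemma}
\label{lem:length}
Let $g\in F$ have $\sigma(g)=-1$, and let $t\in\R$. If exactly one of $t$ and
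$t\cdot g$ is an integer, then $|g|\geq 2\lceil 1-t\rceil+1$.
\end{lemma}

\begin{proof}
Apply a word for $g$ to the point $t$, one letter at a time. By (c), the point
visits $1$. By (a), the word therefore has at least $\lceil 1-t\rceil$ positive
letters. Since $\sigma(g)=-1$, it has one more negative letter than it has
positive letters.
\end{proof}

\section{A family of pairs of elements}
\label{sec:family}

Fix $n\geq 2$, and define
$$
u=x_0^{n}x_1^{-1}x_0^{1-n},\qquad
v=x_1^{-1}ux_0=x_1^{-1}x_0^{n}x_1^{-1}x_0^{2-n}.
$$
Both words have $2n$ letters and exponent sum $0$. Thus $u,v\in B(2n)$ and
$\sigma(u)=\sigma(v)=0$.

The relations $x_0^{-1}x_nx_0=x_{n+1}=x_1^{-1}x_nx_1$ show that $x_0x_1^{-1}$
commutes with $x_n$. The automorphism $g\mapsto x_0^{n-1}gx_0^{1-n}$ takes
these two elements to $u$ and $x_1$. Hence $u$ commutes with $x_1$, and
\begin{equation}
\label{eqn:close}
u^{-1}v=x_1^{-1}x_0 .
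\end{equation}
This element sends $1$ to $\frac32$, so it is nontrivial. As its exponent sum
is $0$, we have $d(u,v)=2$.

Finally, let $p=1-n$. The three factors of $u$ move $p$ first to $1$, then to
$\frac12$, and then to $\frac32-n$. Since $x_1$ fixes $p$, we obtain
\begin{equation}
\label{eqn:point}
p\cdot u=\tfrac32-n,\qquad p\cdot v=\tfrac52-n .
\end{equation}

\section{Almost convexity and $F$}
\label{sec:proofs}

The proof has two steps. By following the point $1$, we show that a path from
$u$ to $v$ must reach exponent sum $-1$. By following the point $p$, we show
that an element of $B(2n)$ with exponent sum $-1$ is far from both $u$ and $v$.

\begin{lemma}
\label{lem:dip}
Every path from $u$ to $v$ contains a vertex $h$ with $\sigma(h)=-1$.
\end{lemma}

\begin{proof}
Suppose that some path does not, and let $\gamma$ be the word labelling it.
Since $\sigma(u)=0$ and $\sigma$ changes by $\pm1$ along each edge, every
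prefix $\eta$ of $\gamma$ has $\sigma(\eta)\geq 0$. Induction on the length of
$\eta$ now gives
$$
1\cdot\eta=1+\sigma(\eta).
$$
Indeed, this number is always at least $1$, and it is at least $2$ when the
next letter is negative, so (b) applies at every step. In particular
$1\cdot\gamma=1$. But \eqref{eqn:close} gives $1\cdot\gamma=\frac32$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a path from $u$ to $v$ in $B(2n)$, and let $h$ be the vertex given by
Lemma~\ref{lem:dip}. Each of $h$, $u^{-1}h$ and $v^{-1}h$ has exponent sum
$-1$.

The number $p\cdot h$ is an integer, for otherwise Lemma~\ref{lem:length} with
$t=p=1-n$ would give $|h|\geq 2n+1$. By \eqref{eqn:point}, the elements
$u^{-1}h$ and $v^{-1}h$ carry the non-integers $\frac32-n$ and $\frac52-n$,
respectively, to this integer. Lemma~\ref{lem:length} therefore gives
$$
d(u,h)\geq 2n+1\qquad\text{and}\qquad d(v,h)\geq 2n-1 .
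$$
So the path has length at least $4n$. Since $n$ is arbitrary, $AC(2)$ fails.
\end{proof}

The bound is sharp, since the two words in \S\ref{sec:family} give a path of
length $4n$ in $B(2n)$ through the identity. Corollary~\ref{cor:ack} follows
at once, because $d(u,v)\leq k$ for every $k\geq 2$.

\begin{remark}
The same proof covers the generating sets treated in \cite{hst2}. Let $X$ be a
finite subset of $\{x_0,x_1,x_2,\ldots\}$ containing $x_0$ and at least one
other element. Conjugation by a suitable power of $x_0$ lowers all the
positive indices equally and induces an isomorphism of Cayley graphs fixing
the identity, so we may assume that $x_1\in X$. Call the elements of $X$
positive, and let $m$ be their largest index.

Then (a) still holds, and (b) holds for $t\geq m$ and $t\geq m+1$,
respectively. The steps in (c) now join $i-\frac12$ to $i$ for various
$i\geq 1$, so Lemma~\ref{lem:length} is unchanged. The element $u$ commutes
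with $x_m$, because $x_0x_1^{-1}$ commutes with $x_{m+n-1}$. Take
$v=x_m^{-1}ux_0$, and follow the point $m$ instead of $1$ in
Lemma~\ref{lem:dip}; it is sent to $m+\frac12$ by $u^{-1}v=x_m^{-1}x_0$. The
rest of the proof is the same, so Theorem~\ref{thm:main} holds for $X$, with
the same bound $4n$.
\end{remark}

\end{document}
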